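\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Oscillating symbols, wave packets and the shift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Yafaev's theorem that the spectrum of a
pseudo-differential operator with an oscillating symbol or amplitude contains
a circle. Such an operator acts as a shift on a chain of narrow wave packets
with disjoint supports, and sums along the chain form Weyl sequences. The
argument is the same for all orders $r\in(0,1)$ of the phase and uses neither
a symbolic calculus nor the stationary phase method. It also shows that
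either one of Yafaev's two conditions on the phase is sufficient.
\end{abstract}

\noindent\hspace{7mm}{\bf Contents}\\
\null\hspace{2mm} 1. Introduction\\
\null\hspace{2mm} 2. The action on a wave packet\\
\null\hspace{2mm} 3. The essential spectrum

\section{Introduction}

Let $X\subset\R^d$ be open. This paper is concerned with pseudo-differential
operators (PDO) given on $u\in C_0^\infty(X)$ by
\begin{equation}\label{A}
(Au)(x)=(2\pi)^{-d}\int_{\R^d}\Bigl(\int_X
e^{i\ip{x-y}{\xi}+i\Theta(x,y,\xi)}\,\bb(x,y,\xi)\,u(y)\,dy\Bigr)d\xi ,
\end{equation}
where, for some compact $K\subset X$,
\begin{equation}\label{class}
\Theta=\overline{\Theta}\in{\cal S}^r,\quad 0<r<1,\qquad
\bb\in{\cal S}^0,\qquad \bb(x,y,\xi)=0\ \mbox{ for } x\notin K .
\end{equation}
The classes ${\cal S}^m$ are described in subsection 2.1. If
$\Theta=\Phi(x,\xi)$ and $\bb=b(x,\xi)$ do not depend on $y$, then $A$ is the
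PDO with the oscillating symbol $e^{i\Phi}b$. The scattering matrix for a
long-range potential is the motivating example. For $r\geq1/2$ such operators
lie outside the usual calculus.

Yafaev \cite[Theorems 4.10 and 4.11]{Y2} proved the following result, first
for symbols and then for amplitudes. Suppose that, for some $x_0\in X$,
$\xi_0\neq0$, $c>0$ and all large $\lambda$,
\begin{gather}
\lim_{\lambda\to\infty}\bb(x_0,x_0,\lambda\xi_0)=\mu_0\neq0,\label{H1}\\
|\Theta_\xi(x_0,x_0,\lambda\xi_0)|\geq c\lambda^{r-1},\label{H2}\\
|\Theta(x_0,x_0,\lambda\xi_0)|\geq c\lambda^{r}.\label{H3}
\end{gather}
Then the spectrum of $A$ in $L_2(X)$ contains the circle $|\mu|=|\mu_0|$.

In \cite{Y2} each term of a Weyl sequence is a single function
$e^{i\lambda\psi(x)}f((x-x_0)/\varepsilon)$, suitably normalized. For $r<1/2$
a linear $\psi$ is enough, and this case goes back to \cite{Y1}. Nakamura
\cite{N2} argues similarly, with Gaussian packets, for phases of logarithmic
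growth. In general $\psi$ is a polynomial whose degree grows without bound as
$r\to1$. Its coefficients are obtained from a nonlinear system, which is
derived by the stationary phase method and solved by means of creation and
annihilation operators and an iteration. One more stationary phase argument
reduces amplitudes to symbols. We know of no other proof covering all $r<1$.

\medskip

The source of the difficulty is that $A$ displaces a function of frequency
$\lambda$ by a distance of order $\lambda^{r-1}$. In \cite{Y2} the width
$\varepsilon$ is much larger than this distance, and $\psi$ has to compensate
for the motion. We take $\varepsilon$ much \emph{smaller} than
$\lambda^{r-1}$ and make use of the motion.

In Section 2 we show that, for a suitable $\varepsilon$ of this kind,
$\Theta$ may be replaced by its linear Taylor polynomial. Therefore $A$ sends
a wave packet to a multiple of another packet of the same shape, up to a small
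error. This is the only estimate of an integral that we need.

In Section 3 we apply it $N$ times. By (\ref{H2}) the resulting packets have
disjoint supports. After multiplication by unimodular constants they become
orthonormal functions $e_0,\ldots,e_N$ with $Ae_k\approx\mu e_{k+1}$, where
$\mu$ is any given point of the circle. The normalized sum of
$e_0,\ldots,e_{N-1}$ is then an approximate eigenfunction. Symbols and
amplitudes are treated together, and we obtain the conclusion from (\ref{H1})
and \emph{either} of the conditions (\ref{H2}), (\ref{H3}).

\medskip

Both steps rest on familiar ideas. The transport of wave packets by Fourier
integral operators goes back to C\'ordoba and Fefferman \cite{CF}, and the
long-range scattering matrix is treated as such an operator in \cite{N1}. The
integration by parts in Section 2 is the usual one for oscillatory integrals;
cf.\ \cite{K}. Summation along an orbit is the classical way to find
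approximate eigenvectors of shifts. See Ridge \cite{R}, Arveson \cite{A} and,
for the form closest to ours, M\"uller and Tomilov \cite[Theorem 1.1]{MT}. Our
contribution is the observation that one scale $\varepsilon$ makes both ideas
applicable to (\ref{A}). No result of the works cited is used in the proofs.
Besides calculus, we rely only on Fourier inversion and Brouwer's fixed point
theorem.

\section{The action on a wave packet}

{\bf 2.1.} We write $a\in{\cal S}^m$ if $a\in C^\infty(X\times X\times\R^d)$
and
\[
|\partial_\xi^{\alpha}\partial_{x,y}^{\beta}a(x,y,\xi)|
\leq C_{\alpha,\beta}(1+|\xi|)^{m-|\alpha|}
\]
for all $\alpha,\beta$, locally uniformly in $x,y$. The inner integral in
(\ref{A}) decreases rapidly in $\xi$, because each integration by parts in $y$
gains a factor $|\xi|^{r-1}$. Hence $Au$ is a bounded function supported in
$K$. The norm of $L_2$ is denoted by $\|\cdot\|$, and positive constants $C,c$
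never depend on the large parameter $\lambda$.

Fix $x_0\in X$. We shall apply $A$ only to functions $u$ supported near $x_0$.
Let a real $\varphi\in C_0^\infty(X)$ equal $1$ near $K\cup\{x_0\}$.
Multiplying $\Theta$ and $\bb$ by $\varphi(x)\varphi(y)$ changes neither $Au$
for such $u$ nor the values at the points $(x_0,x_0,\xi)$. So we may assume
that $X=\R^d$ and that $\Theta,\bb$ are compactly supported in $x,y$. Their
estimates are then uniform in $x,y$.

Choose $s$ and define $\sigma$, $\varepsilon$ by
\begin{equation}\label{s}
r/2<s<\min\{r,1/2\},\qquad \sigma=2s-r,\qquad \varepsilon=\lambda^{s-1}.
\end{equation}
Note that $0<\sigma<\min\{s,1-r\}$. Fix $f\in C_0^\infty(\R^d)$ supported in
the unit ball, with $\|f\|=1$. The wave packet with position $q$ and frequency
$p$ is the unit vector
\[
u_{q,p}(x)=\varepsilon^{-d/2}e^{i\ip{p}{x-q}}f\bigl((x-q)/\varepsilon\bigr).
\]

\medskip

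{\bf 2.2.} The following assertion describes how $A$ moves these packets.

\begin{proposition}\label{packet}
Let $(\ref{class})$ hold. Suppose that a point $Z=(x_*,y_*,\xi_*)$ satisfies
$|x_*-x_0|\leq1$, $\lambda/2\leq|\xi_*|\leq2\lambda$ and
$x_*=y_*-\Theta_\xi(Z)$. Put
\[
p=\xi_*-\Theta_y(Z),\qquad p'=\xi_*+\Theta_x(Z),\qquad
\gamma=\ip{x_*-y_*}{\xi_*}+\Theta(Z).
\]
Then, for large $\lambda$ and uniformly in $Z$,
\begin{equation}\label{main}
\|Au_{y_*,p}-e^{i\gamma}\bb(Z)\,u_{x_*,p'}\|\leq C\lambda^{-\sigma}.
\end{equation}
\end{proposition}

\noindent{\it Proof.} -- We first discard the frequencies far from $\xi_*$.
Let $\chi\in C_0^\infty(\R^d)$ equal $1$ for $|\eta|\leq1/8$ and $0$ for
$|\eta|\geq1/4$. Put $\bb_0=\chi((\xi-\xi_*)/\lambda)\bb$,
$\bb_1=\bb-\bb_0$, and split $A=A_0+A_1$ accordingly. Up to a unimodular
factor, the inner integral in $A_1u_{y_*,p}$ is
\[
\varepsilon^{-d/2}\int e^{i\ip{y}{p-\xi}}
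\Bigl[e^{i\Theta}\,\bb_1\,f\bigl((y-y_*)/\varepsilon\bigr)\Bigr]dy .
\]
Since $p=\xi_*+O(\lambda^r)$, we have $|p-\xi|\geq c(\lambda+|\xi|)$ on
$\supp\bb_1$. Each $y$-derivative of the bracket costs at most
$C((1+|\xi|)^r+\varepsilon^{-1})\leq C(\lambda+|\xi|)^{1-\sigma}$. After $l$
integrations by parts, this expression is therefore
$O((\lambda+|\xi|)^{-l\sigma})$. As $l$ is arbitrary and $x$ ranges over a
compact set, $\|A_1u_{y_*,p}\|\leq C\lambda^{-\sigma}$.

In $A_0u_{y_*,p}$ we pass to the variables $V=(w,z,\zeta)$ defined by
\[
x=x_*+\varepsilon w,\qquad y=y_*+\varepsilon z,\qquad
\xi=\xi_*+\zeta/\varepsilon ,
\]
so that $dy\,d\xi=dz\,d\zeta$. Let $\theta(V)$ and $B(V)$ be the functions
$\Theta$ and $\bb_0$ in these variables, and let
\[
R(V)=\theta(V)-\theta(0)-\ip{\nabla\theta(0)}{V},\qquad
h(V)=e^{iR(V)}B(V)-B(0).
\]
The relations between $x_*,y_*,\xi_*,p,p'$ say exactly that
\[
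\ip{x-y}{\xi}+\Theta(x,y,\xi)+\ip{p}{y-y_*}
=\gamma+\ip{p'}{x-x_*}+\ip{w-z}{\zeta}+R(V).
\]
Since $B(0)=\bb(Z)$, the Fourier inversion formula for $f$ gives
\[
(A_0u_{y_*,p})(x)-e^{i\gamma}\bb(Z)u_{x_*,p'}(x)
=\varepsilon^{-d/2}e^{i\gamma+i\ip{p'}{x-x_*}}g(w),
\]
where
\begin{equation}\label{g}
g(w)=(2\pi)^{-d}\int\Bigl(\int e^{i\ip{w-z}{\zeta}}h(V)f(z)\,dz\Bigr)d\zeta .
\end{equation}
It remains to show that $\|g\|\leq C\lambda^{-\sigma}$.

The convex set $|\zeta|\leq\varepsilon\lambda/4$ contains $0$ and $\supp B$,
and $\lambda/4\leq|\xi|\leq3\lambda$ there. On this set a derivative of
$\theta$ or $B$ in $w$ or $z$ gains the factor $\varepsilon\leq\lambda^{-s}$,
and a derivative in $\zeta$ gains $(\varepsilon\lambda)^{-1}=\lambda^{-s}$.
Thus $\partial^\alpha B=O(\lambda^{-s|\alpha|})$ for all $\alpha$, and
$\partial^\alpha R=O(\lambda^{r-2s})=O(\lambda^{-\sigma})$ for
$|\alpha|\geq2$. Moreover, $\nabla R(0)=0$. Hence, for $|\alpha|\geq1$,
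$V\in\supp B$ and $|z|\leq1$,
\begin{equation}\label{two}
|\partial^\alpha R(V)|+|\partial^\alpha B(V)|
\leq C\lambda^{-\sigma}(1+|V|)\leq C'(1+|V|)^{1-\sigma}.
\end{equation}
The second inequality holds because $|w|\leq C/\varepsilon$ on $\supp B$, so
that $1+|V|\leq C\lambda$. We claim that, for all $\alpha$,
\begin{equation}\label{h}
|\partial^\alpha h(V)|\leq
C_\alpha\lambda^{-\sigma}(1+|V|)^{2+(1-\sigma)|\alpha|},\qquad |z|\leq1 .
\end{equation}
Indeed, if $\alpha\neq0$, every term of $\partial^\alpha h$ vanishes outside
$\supp B$ and is a bounded function times a product of at least one and at
most $|\alpha|$ derivatives of $R$ and $B$. We apply the first bound in
(\ref{two}) to one of them and the second bound to the others. In particular
$|\nabla h|\leq C\lambda^{-\sigma}(1+|V|)$, which together with $h(0)=0$ gives
(\ref{h}) for $\alpha=0$.

Finally, the exponential in (\ref{g}) is reproduced by the operator
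\[
L=(1+|w-z|^2+|\zeta|^2)^{-1}
\bigl(1-i\ip{w-z}{\nabla_\zeta}+i\ip{\zeta}{\nabla_z}\bigr).
\]
For $|z|\leq1$ its coefficients and all their derivatives are
$O((1+|V|)^{-1})$. We integrate by parts $l$ times with $L$. There are no
boundary terms: $h$ is constant for large $|\zeta|$, so at each step the
integral over $z$ decreases rapidly in $\zeta$. By (\ref{h}), the new integrand
is $O(\lambda^{-\sigma}(1+|V|)^{2-l\sigma})$. Taking $l\sigma\geq2d+2$, we get
\[
|g(w)|\leq C\lambda^{-\sigma}\int(1+|w|+|\zeta|)^{-2d}d\zeta
\leq C'\lambda^{-\sigma}(1+|w|)^{-d},
\]
and hence $\|g\|\leq C\lambda^{-\sigma}$. $\quad\Box$

\section{The essential spectrum}

{\bf 3.1.} In place of (\ref{H1})--(\ref{H3}) we assume only that, along some
sequence $\xi^{(n)}\in\R^d$ with $|\xi^{(n)}|\to\infty$,
\begin{equation}\label{hyp}
|\bb(x_0,x_0,\xi^{(n)})|\to\kappa,\qquad
|\Theta_\xi(x_0,x_0,\xi^{(n)})|\geq c\,|\xi^{(n)}|^{r-1}.
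\end{equation}
Under this assumption $A$ contains arbitrarily long pieces of a shift.

\begin{lemma}\label{chain}
Let $(\ref{class})$ and $(\ref{hyp})$ hold. Fix $N\geq1$ and a number $\mu$
with $|\mu|=\kappa$. For large $n$ there are orthonormal functions
$e_0,\ldots,e_N\in C_0^\infty(X)$, depending on $n$, whose supports shrink to
$x_0$ as $n\to\infty$ and which satisfy
\[
\lim_{n\to\infty}\|Ae_k-\mu e_{k+1}\|=0,\qquad k=0,\ldots,N-1 .
\]
\end{lemma}

\noindent{\it Proof.} -- Put $\lambda=|\xi^{(n)}|$ and
$Z^\circ=(x_0,x_0,\xi^{(n)})$. Choose $M$, independent of $\lambda$, such that
$|\Theta_\xi|\leq M\lambda^{r-1}$ and $|\Theta_x|,|\Theta_y|\leq M\lambda^r$
whenever $\lambda/2\leq|\xi|\leq2\lambda$. Starting from $q_0=x_0$,
$p_0=\xi^{(n)}$, we construct points $q_k,p_k$, $k\leq N$, with
\begin{equation}\label{near}
|q_k-x_0|\leq kM\lambda^{r-1},\qquad |p_k-\xi^{(n)}|\leq2kM\lambda^r .
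\end{equation}
If $q_k,p_k$ have been found and $\lambda$ is large, the continuous map
\[
(x,\xi)\mapsto\bigl(q_k-\Theta_\xi(x,q_k,\xi),\ p_k+\Theta_y(x,q_k,\xi)\bigr)
\]
sends the compact convex set $|x-q_k|\leq M\lambda^{r-1}$,
$|\xi-p_k|\leq M\lambda^r$ into itself. By Brouwer's theorem it has a fixed
point $(q_{k+1},\eta_k)$. Put $Z_k=(q_{k+1},q_k,\eta_k)$ and
$p_{k+1}=\eta_k+\Theta_x(Z_k)$. Then (\ref{near}) holds for $k+1$, and
Proposition~\ref{packet} applies to $Z_k$ with $p=p_k$, $p'=p_{k+1}$. For the
packets $u_k=u_{q_k,p_k}$ it gives
\begin{equation}\label{step}
\|Au_k-c_ku_{k+1}\|\leq C\lambda^{-\sigma},\qquad |c_k|=|\bb(Z_k)| .
\end{equation}

The points $Z_k$ and $Z^\circ$ differ by $O(\lambda^{r-1})$ in $x,y$ and by
$O(\lambda^r)$ in $\xi$. By the mean value theorem,
\[
\bb(Z_k)=\bb(Z^\circ)+O(\lambda^{r-1}),\qquad
\Theta_\xi(Z_k)=\Theta_\xi(Z^\circ)+O(\lambda^{2r-2}).
\]
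The second relation shows that
$q_k=x_0-k\Theta_\xi(Z^\circ)+O(\lambda^{2r-2})$. Since $s<r$, it follows from
(\ref{hyp}) that, for $j\neq k$ and large $\lambda$,
\[
|q_j-q_k|\geq c\lambda^{r-1}/2>2\varepsilon .
\]
So $u_0,\ldots,u_N$ have disjoint supports, and these shrink to $x_0$. The
first relation shows that $|c_k|\to|\mu|$, that is, $c_k=\mu\omega_k+o(1)$
with some $\omega_k=\omega_k(n)$ of modulus one. By (\ref{step}), the
functions $e_0=u_0$, $e_k=\omega_0\cdots\omega_{k-1}u_k$ have the required
properties. $\quad\Box$

\medskip

{\bf 3.2.} With $e_k$ as in Lemma~\ref{chain}, put
\[
v_N=N^{-1/2}(e_0+\cdots+e_{N-1}).
\]
Then $\|v_N\|=1$, and the sum for $(A-\mu)v_N$ telescopes:
\[
(A-\mu)v_N=\mu N^{-1/2}(e_N-e_0)+o(1),\qquad n\to\infty .
\]
For each $N$ choose $n$ so large that the remainder has norm at most $1/N$ and
$\supp v_N$ lies within distance $1/N$ of $x_0$. Then
$\|(A-\mu)v_N\|\leq\kappa\sqrt{2/N}+1/N$. Also $v_N\to0$ weakly, since the
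supports shrink to a point. This proves

\begin{theorem}\label{weyl}
Let the PDO $(\ref{A})$ satisfy $(\ref{class})$ and $(\ref{hyp})$. For every
$\mu$ with $|\mu|=\kappa$ there are $v_N\in C_0^\infty(X)$ such that
$\|v_N\|=1$, $v_N\to0$ weakly and $\|(A-\mu)v_N\|\to0$. Thus the circle
$|\mu|=\kappa$ belongs to the essential spectrum of $A$ in $L_2(X)$.
\end{theorem}

Since $v_N\in C_0^\infty(X)$, the conclusion holds for every closed extension
of (\ref{A}), and for its sum with any compact operator. In particular, the
boundedness of $A$, established in \cite{Y2}, is not needed here.

The next statement contains Theorems 4.10 and 4.11 of \cite{Y2}, where
(\ref{H2}) and (\ref{H3}) are both imposed.

\begin{theorem}\label{circle}
Let the PDO $(\ref{A})$ satisfy $(\ref{class})$; in particular, it may be the
PDO with a symbol $e^{i\Phi}b$ compactly supported in $x$. Suppose that
$(\ref{H1})$ and at least one of the conditions $(\ref{H2})$, $(\ref{H3})$
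hold. Then the essential spectrum of $A$ in $L_2(X)$ contains the circle
$|\mu|=|\mu_0|$.
\end{theorem}

\noindent{\it Proof.} -- Under (\ref{H2}), apply Theorem~\ref{weyl} with
$\xi^{(n)}=n\xi_0$. Under (\ref{H3}), the function
$\lambda^{1-r}|\Theta_\xi(x_0,x_0,\lambda\xi_0)|$ cannot tend to zero, for
otherwise integration along the ray would give
$\Theta(x_0,x_0,\lambda\xi_0)=o(\lambda^r)$. So (\ref{hyp}) holds with
$\xi^{(n)}=\lambda_n\xi_0$ for some $\lambda_n\to\infty$. $\quad\Box$

\medskip

\noindent{\bf Remark}\ \ The classes of \cite{Y2} formally include $r=0$, but
the condition $r>0$ is implicit in the spectral theorems there, whose proof
needs the phase to tend to infinity. It cannot be dropped. For $X=\R^2$ take
$\Phi=(2+\xi_2(1+|\xi|^2)^{-1/2})/10$ and $b=\varphi(x)$, where
$\varphi\in C_0^\infty(\R^2)$, $0\leq\varphi\leq1$ and $\varphi(x_0)=1$. Then
(\ref{H1})--(\ref{H3}) hold with $r=0$, $\xi_0=(1,0)$ and $\mu_0=1$. However,
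$\|A-\varphi\|\leq3/10$, so $-1$ is not in the spectrum of $A$.

\end{document}
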